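\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}

\title{Uncertainty Quantification for Bayesian Optimization\\ without Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tuo and Wang constructed confidence regions for Bayesian optimization from a uniform error bound for Gaussian process regression that holds under every sampling policy and stopping rule. We give a short proof of their theorem. Jensen's inequality removes the design from an exponential moment of the error, and Slepian's inequality reduces what remains to an explicit integral for Brownian motion. The proof uses no covering numbers, chaining, partition of the domain or reproducing kernel Hilbert space estimates. It also shows that the universal constant in the theorem can be taken to be $5$.
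\end{abstract}

\section{INTRODUCTION}

A run of Bayesian optimization ends with a best observed value, and its user needs to know how much better the unobserved values could be. Let the objective be a sample path of a Gaussian process $Z$ with variance $\sigma^2$ on a compact set $\Omega\subset\RR^p$, and let $\mu(x)$ and $\sigma(x)$ be the posterior mean and standard deviation. Since the maximizer is unknown, an answer requires a bound on $Z(x)-\mu(x)$ that holds at all points at once.

\citet{TW} proved such a bound, with width proportional to $\sigma(x)\log^{1/2}(e\sigma/\sigma(x))$, for arbitrary sequential designs and stopping times. Their argument builds on \citet{WTW}. It estimates the canonical metric of the error by scattered data approximation theory, bounds the covering numbers, and evaluates Dudley's entropy integral. It then cuts $\Omega$ into infinitely many layers according to the size of $\sigma(x)$, applies Gaussian concentration on each layer, and sums and integrates the tails.

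Related bounds also rest on discretizing the domain. \citet{LUH} combine a grid with Lipschitz estimates, and \citet[Lemma~3]{WZWN} use dyadic chaining. Both bounds have an additive remainder that does not vanish with $\sigma(x)$. \citet{Xu} obtains variance-dependent envelopes for general Gaussian fields from majorizing measures and two peeling steps. One can also read the theorem as a statement about the modulus of continuity of the error in its canonical metric, but the general theorem on such moduli \citep{Dudley} is again proved by chaining.

In this work we avoid discretization. For $\sigma=1$ and $\lambda\ge0$, the proof rests on the inequalities
\begin{equation}\label{eq:key}
\E\sup_{x\in\Omega}e^{\lambda(Z(x)-\mu(x))-\lambda^2\sigma^2(x)/2}
\;\le\;\E\sup_{x\in\Omega}e^{\lambda Z(x)-\lambda^2/2}
\;\le\;\Big(2+\frac{\lambda^2A_0D_\Omega}{p}\Big)^p,
\end{equation}
where $A_0$ is the first spectral moment and $D_\Omega$ is the diameter of $\Omega$. The first is Jensen's inequality. The second comes from one comparison with a sum of $p$ Brownian motions. Markov's inequality at $\lambda=\sqrt p,2\sqrt p,\ldots$ then gives the error bound.

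The ingredients have precedents. The left side of \eqref{eq:key} is the Gaussian form of the Wills functional \citep{Tsirelson,Vitale}. \citet{Mourtada} showed that contractions do not increase this functional; the first inequality is the elementary case of an orthogonal projection, and we prove it directly. \citet{DGZ} relate the growth of the functional to sample path regularity through metric entropy. Comparison with Brownian motion is a standard device in Gaussian extreme value theory, for example in bounds on Pickands constants \citep{DK}. A union bound over exponential tilts is standard in sequential analysis \citep{DR,HRMS}. The passage from fixed to sequential designs is a condensed form of the induction of \citet{TW}. Our contribution is to show that \eqref{eq:key} has a short proof and replaces the entire entropy and peeling argument.

Section~\ref{sec:pre} fixes the setting. Sections~\ref{sec:fixed} and~\ref{sec:seq} state the results for fixed and sequential designs, Section~\ref{sec:C} examines the constant, and Section~\ref{sec:dis} concludes. The Appendix contains all proofs and states the three textbook facts on which they rely.

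\section{PRELIMINARIES}\label{sec:pre}

The assumptions in this section are those of \citet{TW}.

\subsection{Gaussian Process Regression}

Let $\Omega\subset\RR^p$ be nonempty and compact, with Euclidean diameter $D_\Omega$. Let $Z$ be a centered Gaussian process on $\Omega$ with continuous paths and covariance $\sigma^2\Psi(x-x')$, where $\sigma>0$.

\begin{condition}\label{C1}
There is a probability density $\tilde\Psi$ on $\RR^p$ such that
\[
\Psi(h)=\int_{\RR^p}\cos(\omega^Th)\tilde\Psi(\omega)\,d\omega
\qquad\text{and}\qquad
A_0:=\int_{\RR^p}\|\omega\|_1\tilde\Psi(\omega)\,d\omega<\infty .
\]
\end{condition}

We write $a\vee b=\max(a,b)$ and abbreviate
\[
L=1\vee\log(A_0D_\Omega).
\]
A \emph{design} is a finite set $X=\{x_1,\ldots,x_n\}\subset\Omega$. Evaluations are exact, so a repeated point is listed once. Put $r(x)=(\Psi(x-x_j))_j$ and $K=(\Psi(x_j-x_k))_{jk}$. The matrix $K$ is positive definite, since $c^TKc=\int|\sum_jc_je^{i\omega^Tx_j}|^2\tilde\Psi(\omega)\,d\omega$ and a nontrivial exponential sum vanishes only on a null set. For a function $g$, let $\I_Xg(x)=r(x)^TK^{-1}g(X)$, with $\I_\varnothing g=0$. The posterior mean and variance are
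\begin{equation}\label{eq:post}
\mu(x)=\I_XZ(x),\qquad \sigma^2(x)=\sigma^2\big(1-r(x)^TK^{-1}r(x)\big).
\end{equation}
The error $Z-\mu$ is a centered Gaussian process with variance $\sigma^2(x)$, which vanishes exactly on $X$. It is uncorrelated with $Z(X)$, so
\begin{equation}\label{eq:indep}
Z-\mu\ \text{ is independent of }\ Z(X),\qquad \operatorname{Var}\mu(x)=\sigma^2-\sigma^2(x).
\end{equation}

\subsection{Bayesian Optimization}

In iteration $n$, an algorithm selects a finite batch $X_n$ of points of $\Omega$ and observes $Y_n=Z(X_n)$. Let $X_{1:n}$ be the set of points selected so far, let $\F_n$ be generated by $X_1,Y_1,\ldots,X_n,Y_n$, and let $\F_0$ be trivial. The algorithm ends after $T$ iterations. It may be randomized, and it is subject to two requirements only.
\begin{enumerate}
\item[(S1)] For every $n\ge1$, $X_n$ is conditionally independent of $Z$ given $\F_{n-1}$.
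\item[(S2)] $T$ is an $(\F_n)$-stopping time, and $1\le T<\infty$ almost surely.
\end{enumerate}

\section{UNIFORM ERROR BOUND UNDER FIXED DESIGNS}\label{sec:fixed}

For a deterministic design, and with the convention $0/0=0$, define
\begin{equation}\label{eq:M}
M=\sup_{x\in\Omega}\frac{Z(x)-\mu(x)}{\sigma(x)\log^{1/2}(e\sigma/\sigma(x))}.
\end{equation}
The ratio is continuous off $X$. The supremum may therefore be taken over the union of $X$ and a fixed countable dense subset of $\Omega$, so $M$ is a measurable function of $X$ and $Z-\mu$.

\begin{theorem}\label{thm:fixed}
Under Condition~\ref{C1}, the following hold for every fixed design and every $t>0$.
\begin{enumerate}
\item $\E M\le\sqrt p+\sqrt{2+p(2L+11)}\le5\sqrt{pL}$.
\item $\PP(M-\E M>t)\le e^{-t^2/2}$.
\item With probability at least $1-e^{-t^2/2}$, for all $x\in\Omega\setminus X$,
\begin{equation}\label{eq:band}
\frac{Z(x)-\mu(x)}{\sigma(x)}\le\sqrt p+\sqrt{t^2+p\Big(2L+11+8\log\frac{\sigma}{\sigma(x)}\Big)} .
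\end{equation}
\end{enumerate}
\end{theorem}

Parts 1 and 2 are Theorem 3.1 of \citet{TW}, with $5$ in place of an unspecified universal constant. Part 3 is a by-product of the proof, which is given in Appendix~\ref{app:fixed}. In it the terms $L$ and $\log(\sigma/\sigma(x))$ are added, whereas a bound on $M$ multiplies them.

\section{UNIFORM ERROR BOUND FOR SEQUENTIAL SAMPLINGS}\label{sec:seq}

Let $\mu_n$, $\sigma_n(\cdot)$ and $M_n$ be given by \eqref{eq:post} and \eqref{eq:M} with the random design $X_{1:n}$. The next statement contains the main result of \citet[Theorem~4.1]{TW}, including its assertion that any constant valid for fixed designs remains valid for sequential ones.

\begin{theorem}\label{thm:seq}
Assume Condition~\ref{C1}, (S1) and (S2). Let $C$ be any constant such that $\E M\le C\sqrt{pL}$ for all fixed designs; in particular, one may take $C=5$. Then for every $t>0$,
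\begin{equation}\label{eq:main}
\PP\Big(M_T-C\sqrt{p(1\vee\log(A_0D_\Omega))}>t\Big)\le e^{-t^2/2}.
\end{equation}
Part 3 of Theorem~\ref{thm:fixed} also holds with $X_{1:T}$, $\mu_T$, $\sigma_T(\cdot)$ in place of $X$, $\mu$, $\sigma(\cdot)$.
\end{theorem}

The proof is in Appendix~\ref{app:seq}. The confidence regions of Tuo and Wang follow at once. Let $y^*$ be the best observed value and set
\[
U(x)=\mu_T(x)+\sigma_T(x)\log^{1/2}(e\sigma/\sigma_T(x))\,\big(C\sqrt{pL}+t\big),
\]
with $U=\mu_T$ at the design points. By \eqref{eq:main}, $Z\le U$ on $\Omega$ with probability at least $1-e^{-t^2/2}$. On this event, every maximizer of $Z$ lies in $\{x:U(x)\ge y^*\}$ and the maximum value lies in $[y^*,\max_\Omega U]$.

\section{THE SIZE OF THE CONSTANT $C$}\label{sec:C}

Part 1 of Theorem~\ref{thm:fixed} allows $C=\sqrt2+O(L^{-1/2})$, uniformly in the dimension. The leading term cannot be lowered, as we show in Appendix~\ref{app:lower}.

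\begin{proposition}\label{prop:lower}
For each $p$ there is a correlation function satisfying Condition~\ref{C1} with the following property. If $\Omega=[0,m]^p$, $X=\{0\}$, $C<\sqrt2$ and $t>0$, then $\PP(M-C\sqrt{pL}>t)\to1$ as the integer $m$ tends to infinity.
\end{proposition}

The best universal constant thus lies between $\sqrt2$ and $5$. Tuo and Wang suggest $C=1$ for practical use, on the basis of simulations with $A_0D_\Omega\le25$. Proposition~\ref{prop:lower} does not conflict with those simulations, but it shows that the suggestion does not extend to arbitrarily large domains.

\section{CONCLUSIONS AND DISCUSSION}\label{sec:dis}

The ratio in \eqref{eq:M} is awkward because its denominator depends on the design and tends to zero at the design points. In \eqref{eq:key} the posterior variance is subtracted in an exponent. Small variances then need no separate treatment, and the design disappears on averaging over the observed values.

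Condition~\ref{C1} enters \eqref{eq:key} only through a bound of the form $1-\Psi(h)\le\sum_ia_i|h_i|$. This is also the limitation of the argument. It is tailored to the $l_1$ moment that appears in the theorem, whereas entropy methods apply to general metrics.

\appendix
\numberwithin{equation}{section}

\section{GAUSSIAN INEQUALITIES USED IN THE PROOFS}\label{app:tools}

Dividing $Z$ by $\sigma$ changes neither \eqref{eq:M} nor \eqref{eq:band}, so we take $\sigma=1$ throughout the Appendix. We write $R=Z-\mu$, and $\phi$ for the standard normal density.

We quote three classical facts. The first is due to \citet{Slepian}; see also \citet[Theorem~2.2.1]{AT}.

\begin{lemma}\label{lem:slepian}
Let $G$ and $G'$ be continuous centered Gaussian processes on $\Omega$. Suppose that $\E G(x)G(y)\ge\E G'(x)G'(y)$ for all $x,y$, with equality when $x=y$. Then $\PP(\sup G>u)\le\PP(\sup G'>u)$ for all real $u$. Hence $\E e^{\lambda\sup G}\le\E e^{\lambda\sup G'}$ for all $\lambda\ge0$.
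\end{lemma}

The second is the reflection principle \citep[Section~2.8]{KS}.

\begin{lemma}\label{lem:reflect}
For a standard Brownian motion $B$, the pair $(\max_{[0,1]}B,\,B(1))$ has density $2(2m-y)\phi(2m-y)$ on $\{(m,y):m\ge0,\ y\le m\}$.
\end{lemma}

The third is the Borell--TIS inequality \citep[Theorem~2.1.1]{AT}. It is used only for Part 2 of Theorem~\ref{thm:fixed}, and it is not needed for \eqref{eq:main} with $C=5$.

\begin{lemma}\label{lem:borell}
Let $(G_j)$ be a countable centered Gaussian family with variances at most one and $\E\sup_jG_j<\infty$. Then $\PP(\sup_jG_j-\E\sup_jG_j>t)\le e^{-t^2/2}$ for all $t>0$.
\end{lemma}

Our only intermediate estimate is \eqref{eq:key}, which we restate here and prove in Appendix~\ref{app:key}.

\begin{theorem}\label{thm:key}
Under Condition~\ref{C1}, for every fixed design and every $\lambda\ge0$,
\[
\E\sup_{x\in\Omega}e^{\lambda R(x)-\lambda^2\sigma^2(x)/2}
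\le\E e^{\lambda\sup Z-\lambda^2/2}
\le\big(2+\lambda^2A_0D_\Omega/p\big)^p .
\]
\end{theorem}

\section{PROOF OF THEOREM \ref{thm:fixed}}\label{app:fixed}

\noindent\textbf{Step 1: Applying Markov's inequality.}
For $k=1,2,\ldots$, let
\[
H_k=\sup_{x\in\Omega}\Big\{k\sqrt p\,R(x)-\frac{k^2p\,\sigma^2(x)}2\Big\},
\qquad
V=0\vee\sup_{k\ge1}\big\{H_k-p\log(4e^Lk^4)\big\}.
\]
Theorem~\ref{thm:key} with $\lambda=k\sqrt p$ gives $\E e^{H_k}\le(2+k^2A_0D_\Omega)^p\le(2e^Lk^2)^p$. Hence for $v\ge0$,
\begin{equation}\label{eq:V}
\PP(V>v)\le e^{-v}\sum_{k\ge1}(2k^2)^{-p}\le e^{-v},
\qquad\text{and so}\qquad \E V\le1 .
\end{equation}

\noindent\textbf{Step 2: Choosing $k$.}
Fix a sample path and a point $x$ with $R(x)>0$. Put
\[
s=\sigma(x)\in(0,1],\qquad z=\frac{R(x)}{s\sqrt p},\qquad k=\lceil z/s\rceil .
\]
Then $0\le ks-z\le1$. Thus $k\le(1+z)/s\le2e^{z/4}/s$, because $2e^{z/4}-1-z\ge(1-z/4)^2$ by Taylor expansion. The definitions of $H_k$ and $V$ now give
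\[
\frac{z^2-1}2\le\frac{z^2-(ks-z)^2}2=ksz-\frac{k^2s^2}2\le\frac{H_k}p
\le\frac Vp+L+\log64+z+4\log\frac1s .
\]
Since $2+2\log64<11$, it follows that $(z-1)^2\le2V/p+2L+11+8\log(1/s)$. Therefore
\begin{equation}\label{eq:path}
\frac{R(x)}{\sigma(x)}\le\sqrt p+\sqrt{2V+p\Big(2L+11+8\log\frac1{\sigma(x)}\Big)}
\qquad\text{for all }x\in\Omega\setminus X,
\end{equation}
the case $R(x)\le0$ being trivial.

\medskip
\noindent\textbf{Step 3: Reading off the conclusions.}
Part 3 is \eqref{eq:path} combined with \eqref{eq:V} at $v=t^2/2$. Next, divide \eqref{eq:path} by $\log^{1/2}(e/\sigma(x))\ge1$ and use $2L+11+8\log(1/s)\le(2L+11)\log(e/s)$ to get
\begin{equation}\label{eq:MV}
M\le\sqrt p+\sqrt{2V+p(2L+11)} .
\end{equation}
By concavity of the square root and $\E V\le1$,
\[
\E M\le\sqrt p+\sqrt{2+p(2L+11)}\le(1+\sqrt{15})\sqrt{pL}\le5\sqrt{pL},
\]
which is Part 1. Finally, $M$ is the supremum of a countable centered Gaussian family whose variances are $1/\log(e/\sigma(x))\le1$ off $X$ and zero on $X$. Lemma~\ref{lem:borell} gives Part 2. \qed

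\medskip
Note that \eqref{eq:MV} implies $M\le5\sqrt{pL}+\sqrt{2V}$. The bound $\PP(M-5\sqrt{pL}>t)\le e^{-t^2/2}$ thus follows from \eqref{eq:V} alone.

\section{THE ERROR PROCESS UNDER SEQUENTIAL SAMPLING}

For a deterministic design $X$, let $Q_X$ be the law of $Z-\I_XZ$ on the space of continuous functions on $\Omega$. Put $R_n=Z-\mu_n$.

\begin{lemma}\label{lem:law}
Under (S1), the conditional law of $R_n$ given $\F_n$ is $Q_{X_{1:n}}$ for every $n\ge0$.
\end{lemma}

\begin{proof}
Let $X\subset X'$ be deterministic designs and let $\rho$ have law $Q_X$. We claim that
\begin{equation}\label{eq:update}
\rho-\I_{X'}\rho\ \text{ has law }Q_{X'}\text{ and is independent of }\rho(X').
\end{equation}
To see this, take $\rho=Z-\I_XZ$. The operator $\I_{X'}$ fixes $\Psi(\cdot-x)$ for each $x\in X'$, so $\I_{X'}\I_X=\I_X$ and $\rho-\I_{X'}\rho=Z-\I_{X'}Z$. As $\rho(X')$ is a function of $Z(X')$, the claim follows from \eqref{eq:indep}.

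The lemma is trivial for $n=0$. Assume it for $n-1$, and condition on $\F_{n-1}$ and $X_n$. This fixes $X=X_{1:(n-1)}$, $X'=X_{1:n}$ and $\mu_{n-1}$, and by (S1) the process $R_{n-1}$ still has law $Q_X$. By \eqref{eq:update}, $R_n=R_{n-1}-\I_{X'}R_{n-1}$ has law $Q_{X'}$ and is independent of $Y_n=\mu_{n-1}(X_n)+R_{n-1}(X_n)$. Conditioning further on $Y_n$ therefore leaves its law unchanged.
\end{proof}

\section{PROOF OF THEOREM \ref{thm:seq}}\label{app:seq}

Let $E_n=\{M_n-C\sqrt{pL}>t\}$. For each fixed design, the corresponding event has probability at most $e^{-t^2/2}$ by Theorem~\ref{thm:fixed} and the choice of $C$. Lemma~\ref{lem:law} then gives $\PP(E_n\mid\F_n)\le e^{-t^2/2}$. By (S2),
\[
\PP(E_T)=\sum_{n\ge1}\E\big[\mathbf 1_{\{T=n\}}\PP(E_n\mid\F_n)\big]\le e^{-t^2/2}.
\]
For the last assertion, let $E_n$ instead be the event that \eqref{eq:band}, for the design $X_{1:n}$, fails at some point. \qed

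\section{PROOF OF THEOREM \ref{thm:key}}\label{app:key}

\noindent\textbf{Step 1: Removing the design.}
By \eqref{eq:indep}, $\mu(x)$ is $N(0,1-\sigma^2(x))$ and is independent of the process $R$. Integrating out $Z(X)$ with the path of $R$ held fixed gives, for all $x$ at once,
\[
e^{\lambda R(x)-\lambda^2\sigma^2(x)/2}
=\E\big[e^{\lambda Z(x)-\lambda^2/2}\,\big|\,R\big]
\le\E\big[e^{\lambda\sup Z-\lambda^2/2}\,\big|\,R\big].
\]
Taking the supremum over $x$ and then the expectation proves the first inequality.

\medskip
\noindent\textbf{Step 2: Comparing with Brownian motion.}
Write $D=D_\Omega$ and translate $\Omega$ into $[0,D]^p$. In the rest of this proof, $x_i$ denotes the $i$th coordinate of $x$. Let $a_i=\int|\omega_i|\tilde\Psi(\omega)\,d\omega$, so that $\sum_ia_i=A_0$. Since $\cos u\ge1-|u|$,
\begin{equation}\label{eq:cov}
\Psi(x-y)\ge1-\sum_{i=1}^pa_i|x_i-y_i| .
\end{equation}
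Take standard Brownian motions $B_1,\ldots,B_p$ and a standard normal variable $\xi$, independent of one another and of $Z$. On $[0,D]$, the process $S_i(u)=2B_i(u)-B_i(D)$ has covariance $4\min(u,v)-2u-2v+D=D-2|u-v|$. Hence
\[
G(x)=Z(x)+\sqrt{A_0D/2}\;\xi
\qquad\text{and}\qquad
G'(x)=\xi+\sum_{i=1}^p\sqrt{a_i/2}\;S_i(x_i)
\]
have covariances equal to $A_0D/2$ plus the left and the right side of \eqref{eq:cov}, respectively. Their variances agree, so Lemma~\ref{lem:slepian} and independence give
\begin{equation}\label{eq:compare}
e^{\lambda^2A_0D/4}\,\E e^{\lambda\sup Z}
\le e^{\lambda^2/2}\prod_{i=1}^p\E\exp\Big(\lambda\sqrt{a_i/2}\,\max_{[0,D]}S_i\Big).
\end{equation}

\noindent\textbf{Step 3: Evaluating the Brownian factor.}
By scaling, $\max_{[0,D]}S_i$ has the law of $\sqrt D\,\eta$, where $\eta=2\max_{[0,1]}B-B(1)$. Substituting $w=2m-y$ in Lemma~\ref{lem:reflect} and integrating over $0\le m\le w$ shows that $\eta$ has density $2w^2\phi(w)$ on $w\ge0$, as is familiar from \citet{Pitman}. Thus
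\[
\E e^{u\eta}\le\int_{\RR}2w^2e^{uw}\phi(w)\,dw
=2e^{u^2/2}\int_{\RR}w^2\phi(w-u)\,dw=2(1+u^2)e^{u^2/2}.
\]
With $u=\lambda\sqrt{a_iD/2}$, the $i$th factor in \eqref{eq:compare} is at most $(2+\lambda^2a_iD)e^{\lambda^2a_iD/4}$. These exponentials multiply to $e^{\lambda^2A_0D/4}$, which cancels. By the inequality of arithmetic and geometric means,
\[
\E e^{\lambda\sup Z-\lambda^2/2}\le\prod_{i=1}^p(2+\lambda^2a_iD)\le\big(2+\lambda^2A_0D/p\big)^p ,
\]
which is the second inequality. \qed

\section{PROOF OF PROPOSITION \ref{prop:lower}}\label{app:lower}

Let $g$ be a smooth real function supported in the ball of radius $1/3$ about the origin, with $\int g^2=1$, and put $\Psi(h)=\int g(u)g(u+h)\,du$. The spectral density is a multiple of $|\hat g|^2$, which decays faster than any power, so Condition~\ref{C1} holds.

The function $\Psi$ vanishes on $\mathbb Z^p\setminus\{0\}$. At the $N=(m+1)^p-1$ nonzero integer points of $\Omega$ we therefore have $\mu(x)=0$ and $\sigma(x)=1$, and the ratios in \eqref{eq:M} are independent standard normal variables. Their maximum is a lower bound for $M$, and after division by $\sqrt{2\log N}$ it tends to one in probability. Since $\log N\sim p\log m\sim pL$ as $m\to\infty$, the proposition follows. \qed

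\end{document}
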